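\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\let\mod=\undefined
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dimv}{\mathbf{dim}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BN}{{\mathbb N}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\ov}{\overline}
\newcommand{\bsmatrix}[1]{\left[\begin{smallmatrix} #1%
 \end{smallmatrix}\right]}
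\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title{A short proof of regularity in codimension two for orbit
closures of Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zwara's theorem that the singular locus of
an orbit closure of representations of a Dynkin quiver has
codimension at least three.
It uses only the positivity of the Tits form and the directed
ordering of the indecomposable representations.
\end{abstract}

\section{Introduction and the main results}

We fix an algebraically closed field $k$ of any characteristic and
a Dynkin quiver $Q$ with vertex set $Q_0$ and path algebra $A=kQ$.
All modules and representations are finite dimensional.
For $\dd=(d_i)\in\BN^{Q_0}$, the representations $L$ of $Q$ with
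$L(i)=k^{d_i}$ form the vector space
$$
\rep_Q(\dd)=\bigoplus_{\alpha:i\to j}\Hom_k(k^{d_i},k^{d_j}),
$$
on which $\GL(\dd)=\prod_i\GL(d_i)$ acts by
$(g\star L)(\alpha)=g_jL(\alpha)g_i^{-1}$.
The points isomorphic to a representation $M$ with $\dimv M=\dd$
form an orbit $\CO_M$, and its closure $\ov{\CO}_M$ is taken with
the reduced structure.
If $d=\sum_id_i$, then $M$, viewed as an $A$-module, also determines
a $\GL(d)$-orbit in the variety $\mod_A(d)$ of $A$-module structures
on $k^d$.

We write $M\leq N$ if $\CO_N\subseteq\ov{\CO}_M$, and $M<N$ if in
addition $M\not\simeq N$.
Put $[X,Y]=\dim_k\Hom_Q(X,Y)$.
For $M\leq N$ let $\codim(M,N)=\dim\CO_M-\dim\CO_N$ and
$$
\delta_{M,N}(X)=[N,X]-[M,X],\qquad\delta'_{M,N}(X)=[X,N]-[X,M].
$$
Zwara proved in \cite{Zcodim2} that $\ov{\CO}_M$ is regular along
$\CO_N$ whenever $\codim(M,N)\leq 2$.
The aim of this paper is to prove this in a simpler way.

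As in \cite[Section~3]{Zcodim2}, let $\CE_{M,N}(X,Y)$ be the space of
all classes $\xi\in\Ext^1_Q(X,Y)$ such that
\begin{itemize}
\item the pullback of $\xi$ along every homomorphism $P\to X$ with
 $\delta'_{M,N}(P)=0$ vanishes, and
\item the pushout of $\xi$ along every homomorphism $Y\to I$ with
 $\delta_{M,N}(I)=0$ vanishes.
\end{itemize}
The variety $\ov{\CO}_M$ is regular along $\CO_N$ as soon as
$\CE_{M,N}(N,N)$ has dimension at most $\codim(M,N)$
(Proposition~\ref{tangent}).
Our first result moves the problem from $N$ to $M$.

\begin{thm} \label{aux1}
If $M\leq N$ and $\codim(M,N)\leq 2$, then
$$
\dim_k\CE_{M,N}(N,N)\leq\codim(M,N)+\dim_k\CE_{M,N}(M,M).
$$
\end{thm}

The second one disposes of the last term.
It comes from a formula which writes $\codim(M,N)$ as a value of the
Tits form plus nonnegative terms (Lemma~\ref{formula}).

\begin{thm} \label{aux2}
If $M\leq N$ and $\CE_{M,N}(M,M)\neq 0$, then $\codim(M,N)\geq 3$.
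\end{thm}

Together they give \cite[Theorem~1.3 and Corollary~1.4]{Zcodim2}:

\begin{thm}[Zwara] \label{main}
For every representation $M$ of a Dynkin quiver, the closures of the
orbits of $M$ in $\rep_Q(\dd)$ and in $\mod_A(d)$ are regular in
codimension two; that is, their singular loci have codimension at
least three.
\end{thm}

The bound is attained by the three-dimensional cone of
$2\times 2$-matrices of rank at most one.
For the Kronecker quiver, whose Tits form is only semidefinite, the
statement fails \cite{BB}.

The proof in \cite{Zcodim2} first removes the common direct summands
of $M$ and $N$, then reduces to the case where $N$ has two
indecomposable summands, and settles the last case in eight steps.
It relies on the regularity in codimension one \cite{Zcodim1}, on the
description of degenerations by exact sequences \cite{Zgiv}, and on
Bongartz's results on cancellation and on minimal degenerations
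\cite{Bmin}, \cite{Bext}.
The later papers \cite{Zrat} and \cite{Zext} on codimension two start
from the same two reductions.
The tangent spaces of orbit closures have since been described in
types $\BA$ and $\BD$ (see \cite{RZ} and \cite{BZ}), but we know of
no second proof of Theorem~\ref{main} covering all Dynkin quivers.
The proof below needs neither the reductions nor any of these
results, and it includes the case of codimension one.

Several of its ideas are borrowed, although we prove what we use.
The spaces $\CE_{M,N}(X,Y)$ and Proposition~\ref{tangent} are due to
Zwara \cite[Section~3]{Zcodim2}, and Lemma~\ref{onestep} adapts the
proof of \cite[Proposition~3.6]{Zcodim2}.
Lemma~\ref{step} is a version of Bongartz's theorem that
degenerations for Dynkin quivers are generated by extensions
\cite{Bext}, with the subobject chosen in the spirit of
\cite[Lemma~6.3]{Zcodim2}.
An intermediate orbit is handled in Proposition~\ref{compare} as at
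the end of \cite[Section~4]{Zext}.
The closest precedent for our use of the Tits form is the root test
of Bongartz and Fritzsche for minimal disjoint degenerations
\cite{BF}; see also the directed decompositions in \cite{BFW}.
What we add is the route through $\CE_{M,N}(M,M)$, and the use of
Lemma~\ref{formula}, which holds for every degeneration, to show that
this space vanishes.

Section~\ref{degen} lists the textbook facts we need and constructs
an exact sequence from a degeneration.
Section~\ref{smooth} bounds the tangent spaces.
Theorem~\ref{aux1} is proved in Section~\ref{proofaux1}, and
Theorems~\ref{aux2} and~\ref{main} in Section~\ref{proofmain}.
Our general references are \cite{ARS} and \cite{Rin}.

\section{Degenerations of representations}
\label{degen}

For representations $X$ and $Y$ put
$$
C^0(X,Y)=\bigoplus_{i\in Q_0}\Hom_k(X(i),Y(i)),\quad
C^1(X,Y)=\bigoplus_{\alpha:i\to j}\Hom_k(X(i),Y(j)),
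$$
and consider the linear map
$$
\partial_{X,Y}:C^0(X,Y)\to C^1(X,Y),\qquad
h\mapsto\bigl(h_jX(\alpha)-Y(\alpha)h_i\bigr)_{\alpha:i\to j}.
$$
Its kernel is $\Hom_Q(X,Y)$ and its cokernel is $\Ext^1_Q(X,Y)$,
naturally in both variables.
The class of $Z\in C^1(X,Y)$ is the extension with middle term
$\bsmatrix{Y&Z\\ 0&X}$.
In particular,
\begin{equation} \label{euler}
[X,Y]-\dim_k\Ext^1_Q(X,Y)=\langle\dimv X,\dimv Y\rangle,
\end{equation}
where $\langle\xx,\yy\rangle=\sum_ix_iy_i-\sum_{\alpha:i\to j}x_iy_j$.

The assumption that $Q$ is a Dynkin quiver enters only through the
following two classical facts (see \cite{Gab},
\cite[Chapter~VIII]{ARS} and \cite[2.4]{Rin}).
\begin{enumerate}
\item[(D1)] The Tits form is positive:
 $\langle\xx,\xx\rangle\geq 1$ for all nonzero $\xx\in\BZ^{Q_0}$.
\item[(D2)] Up to isomorphism there are finitely many indecomposable
 representations, and they can be numbered $L_1,\ldots,L_r$ so that
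 $$
 \Hom_Q(L_q,L_p)=0\text{ for }p<q,\qquad
 \Ext^1_Q(L_p,L_q)=0\text{ for }p\leq q.
 $$
\end{enumerate}
Any numbering which increases along the arrows of the
Auslander--Reiten quiver will do.

Let $N\in\rep_Q(\dd)$.
Then $C^1(N,N)=\rep_Q(\dd)$, and $\partial_{N,N}$ is the differential
of $g\mapsto g\star N$ at $g=1$.
The stabilizer of $N$ is open in $\Hom_Q(N,N)$, so
\begin{equation} \label{dimorbit}
\dim\CO_N=\dim\GL(\dd)-[N,N]=\rk\partial_{N,N}.
\end{equation}
Now let $M\leq N$.
The functions $\delta_{M,N}$ and $\delta'_{M,N}$ are additive on
direct sums.
They are nonnegative, because the ranks of $\partial_{L,X}$ and
$\partial_{X,L}$ are lower semicontinuous in $L\in\rep_Q(\dd)$.
By \eqref{dimorbit},
\begin{equation} \label{codim}
\codim(M,N)=[N,N]-[M,M]=\delta_{M,N}(N)+\delta'_{M,N}(M),
\end{equation}
and this number is positive if $M<N$, as an orbit is open and dense
in its closure.

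\begin{lem} \label{sequence}
Let $0\to U\to W\to V\to 0$ be exact and $N\simeq U\oplus V$.
Then $W\leq N$, and for every $X$ the kernel of
$\Ext^1_Q(V,X)\to\Ext^1_Q(W,X)$ has dimension $\delta_{W,N}(X)$.
If the sequence does not split, then $\delta_{W,N}(U)\geq 1$, and so
$W<N$.
\end{lem}

\begin{proof}
If $Z$ represents the sequence, then
$W\simeq\bsmatrix{U&tZ\\ 0&V}$ for all $t\neq 0$, hence $W\leq N$.
For the second claim, count dimensions in the long exact sequence
obtained by applying $\Hom_Q(-,X)$.
For $X=U$ the kernel contains the class of the given sequence, which
proves the last claim.
\end{proof}

\begin{lem} \label{step}
If $M<N$, then there is a nonsplit exact sequence
$0\to U\to W\to V\to 0$ such that
$$
U\oplus V\simeq N,\qquad M\leq W\qquad\text{and}\qquad
\delta'_{M,N}(U)=0.
$$
\end{lem}

\begin{proof}
By (D2) we may take $N=N_1\oplus\cdots\oplus N_s\in\rep_Q(\dd)$ block
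diagonal, with $\Ext^1_Q(N_p,N_q)=0$ for $p\leq q$.
We write the elements $Z$ of $\rep_Q(\dd)$ as block matrices with
blocks $Z_{pq}\in C^1(N_q,N_p)$.
Choose a complement $H_{pq}$ of $\im\partial_{N_q,N_p}$ in
$C^1(N_q,N_p)$.
Then $H_{pq}=0$ unless $p<q$, and $H=\bigoplus H_{pq}$ is a
complement of $\im\partial_{N,N}$ in $\rep_Q(\dd)$.
Thus the morphism of smooth varieties
$$
\GL(\dd)\times H\to\rep_Q(\dd),\qquad(g,Z)\mapsto g\star(N+Z),
$$
has surjective differential at $(1,0)$.
It is smooth, hence open, near that point, so its image contains a
neighbourhood of $N$ and meets $\CO_M$.
We may therefore assume that $M=N+Z$ with $0\neq Z\in H$.

Let $a$ be the index of the first nonzero block row of $Z$, and let
$Z_{ab}$ be the first nonzero block in this row; note that $a<b$.
Put
$$
U=N_a,\qquad V=\bigoplus_{p\neq a}N_p,\qquad W=N+Z_{ab}.
$$
Then $W$ is an extension of $V$ by $U$, which does not split because
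$0\neq Z_{ab}\in H_{ab}$.

Let $w_a=b$ and $w_p=p$ for $p\neq a$.
For $t\neq 0$ let $g_t\in\GL(\dd)$ act on $N_p$ as the scalar
$t^{-w_p}$.
Then
$$
g_t\star M=N+\sum_{q\geq b}t^{q-b}Z_{aq}+\sum_{a<p<q}t^{q-p}Z_{pq}.
$$
The right-hand side is a polynomial in $t$ with constant term $W$.
Hence $M\leq W$.

Finally, $Z_{pq}=0$ unless $a\leq p<q$.
So $N=N'\oplus N''$ and $M=N'\oplus M''$, where
$N'=\bigoplus_{p<a}N_p$ and both $N''$ and $M''$ have filtrations
with factors $N_a,\ldots,N_s$.
The functor $\Ext^1_Q(U,-)$ vanishes on these factors, hence on $N''$
and $M''$.
Now \eqref{euler} gives $[U,N'']=[U,M'']$, that is,
$\delta'_{M,N}(U)=0$.
\end{proof}

\section{Tangent spaces of orbit closures}
\label{smooth}

From now on we fix points $M\leq N$ of $\rep_Q(\dd)$.
We write $\delta$, $\delta'$ and $\CE$ for $\delta_{M,N}$,
$\delta'_{M,N}$ and $\CE_{M,N}$, and we put
$$
e(X,Y)=\dim_k\CE(X,Y).
$$
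These four symbols always refer to the fixed pair $(M,N)$, also when
other degenerations are being discussed.

Pullbacks and pushouts of extension classes commute with each other,
so the definition shows that $\CE(-,-)$ is a $k$-linear subfunctor of
$\Ext^1_Q(-,-)$.
In particular, $e$ is additive on direct sums in each variable.
Taking identity maps in the definition we see that
\begin{equation} \label{vanish}
\CE(X,Y)=0\qquad\text{if }\delta'(X)=0\text{ or }\delta(Y)=0.
\end{equation}

\begin{prop} \label{tangent}
The tangent space $\CT$ of $\ov{\CO}_M$ at $N$ has dimension at most
$\dim\CO_N+e(N,N)$.
In particular, $\ov{\CO}_M$ is regular at $N$ if
$e(N,N)\leq\codim(M,N)$.
\end{prop}

\begin{proof}
We regard $\CT$ as a subspace of $\rep_Q(\dd)=C^1(N,N)$.
By \eqref{dimorbit} it is enough to show that the class
$\xi\in\Ext^1_Q(N,N)$ of any $Z\in\CT$ lies in $\CE(N,N)$.

Let $\delta'(P)=0$.
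Then $\partial_{P,M}$ and $\partial_{P,N}$ have the same rank $n$,
and the minors of size $n+1$ of $\partial_{P,L}$ vanish for all
$L\in\ov{\CO}_M$.
So their derivatives at $N$ in the direction $Z$ vanish.
Choose bases in which $\partial_{P,N}=\bsmatrix{1_n&0\\ 0&0}$.
At this matrix, the differentials of the minors bordering $1_n$ are
the entries of the lower right block.
Hence the derivative of $L\mapsto\partial_{P,L}$ in the direction
$Z$ maps $\Ker\partial_{P,N}$ into $\im\partial_{P,N}$.
This derivative is $h\mapsto-(Z(\alpha)h_i)_{\alpha:i\to j}$, and for
$h\in\Ker\partial_{P,N}=\Hom_Q(P,N)$ the element $(Z(\alpha)h_i)$
represents the pullback of $\xi$ along $h$.
So all these pullbacks vanish.

If $\delta(I)=0$, the same argument applies to
$L\mapsto\partial_{L,I}$, whose derivative is
$h\mapsto(h_jZ(\alpha))_{\alpha:i\to j}$.
It shows that the pushout of $\xi$ along any homomorphism $h:N\to I$
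vanishes.
\end{proof}

\section{Reduction to self-extensions of $M$}
\label{proofaux1}

\begin{lem} \label{onestep}
Let $0\to U\to W\to V\to 0$ be an exact sequence with $\delta'(U)=0$.
Then for every representation $X$,
$$
e(U\oplus V,X)\leq\delta_{W,U\oplus V}(X)+e(W,X).
$$
\end{lem}

\begin{proof}
We have $e(U\oplus V,X)=e(V,X)$ by \eqref{vanish}.
The map $\Ext^1_Q(V,X)\to\Ext^1_Q(W,X)$ sends $\CE(V,X)$ into
$\CE(W,X)$, and its kernel has dimension $\delta_{W,U\oplus V}(X)$ by
Lemma~\ref{sequence}.
\end{proof}

\begin{prop} \label{compare}
If $\codim(M,N)\leq 2$, then for every representation $X$,
$$
e(N,X)\leq\delta(X)+e(M,X)\qquad\text{and}\qquad
e(X,N)\leq\delta'(X)+e(X,M).
$$
\end{prop}

\begin{proof}
The duality $\Hom_k(-,k)$ between representations of $Q$ and of the
opposite quiver preserves degenerations and their codimensions.
It interchanges $\delta$ with $\delta'$, and the two arguments of
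$e$.
So we only need to prove the first inequality, and we may assume that
$M<N$.

Take a sequence $0\to U\to W\to V\to 0$ as in Lemma~\ref{step}.
Then $M\leq W<N$, and Lemma~\ref{onestep} gives
\begin{equation} \label{first}
e(N,X)\leq\delta_{W,N}(X)+e(W,X).
\end{equation}
If $W\simeq M$, we are done.
Otherwise $\codim(M,W)=\codim(W,N)=1$.
By \eqref{codim} we have $\delta_{W,N}(N)+\delta'_{W,N}(W)=1$, while
$\delta_{W,N}(N)\geq\delta_{W,N}(U)\geq 1$ by Lemma~\ref{sequence}.
Hence $\delta'_{W,N}(W)=0$.

Now apply Lemma~\ref{step} to $M<W$.
We obtain an exact sequence $0\to U_1\to W_1\to V_1\to 0$ with
$U_1\oplus V_1\simeq W$, $M\leq W_1<W$ and $\delta'_{M,W}(U_1)=0$.
Here $W_1\simeq M$, since $\codim(M,W)=1$.
As $U_1$ is a direct summand of $W$,
$$
\delta'(U_1)=\delta'_{M,W}(U_1)+\delta'_{W,N}(U_1)=0.
$$
So Lemma~\ref{onestep} applies again and gives
$e(W,X)\leq\delta_{M,W}(X)+e(M,X)$.
Together with \eqref{first} and $\delta=\delta_{M,W}+\delta_{W,N}$,
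this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aux1}]
Use the first inequality of Proposition~\ref{compare} for $X=N$ and
the second for $X=M$:
$$
e(N,N)\leq\delta(N)+e(M,N)\leq\delta(N)+\delta'(M)+e(M,M).
$$
By \eqref{codim}, the right-hand side is $\codim(M,N)+e(M,M)$.
\end{proof}

\section{Codimension and the Tits form}
\label{proofmain}

We use the numbering $L_1,\ldots,L_r$ from (D2).

\begin{lem} \label{formula}
Let $1\leq p\leq r$.
Write $M=M'\oplus M''$ and $N=N'\oplus N''$, where $M'$ and $N'$ are
direct sums of copies of $L_1,\ldots,L_p$, and $M''$ and $N''$ are
direct sums of copies of $L_{p+1},\ldots,L_r$.
Put
$$
\xx=\dimv N'-\dimv M'=\dimv M''-\dimv N''.
$$
Then:
\begin{enumerate}
\item[(1)] $\delta(L_p)=\langle\xx,\dimv L_p\rangle$;
\item[(2)] $\codim(M,N)=\langle\xx,\xx\rangle
 +\delta(M'\oplus N'')+\delta'(N'\oplus M'')$.
\end{enumerate}
\end{lem}

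\begin{proof}
Let $Y$ be a direct sum of copies of $L_1,\ldots,L_p$.
By (D2), both $\Hom_Q(M''\oplus N'',Y)$ and
$\Ext^1_Q(Y,M''\oplus N'')$ are zero.
In view of \eqref{euler}, this gives
\begin{align*}
\delta(Y)&=[N',Y]-[M',Y],\\
\delta'(Y)&=[Y,N']-[Y,M']-\langle\dimv Y,\xx\rangle.
\end{align*}
Since $\Ext^1_Q(M'\oplus N',L_p)=0$, the first equality for $Y=L_p$
yields (1).
Using both equalities for $Y=N'$ and $Y=M'$ we get
\begin{align*}
\delta(N')-\delta(M')&=[N',N']-[M',N']-[N',M']+[M',M']\\
&=\delta'(N')-\delta'(M')+\langle\xx,\xx\rangle.
\end{align*}
Thus
$\delta(N')+\delta'(M')=\langle\xx,\xx\rangle+\delta(M')+\delta'(N')$.
Adding $\delta(N'')+\delta'(M'')$ to both sides and using
\eqref{codim}, we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aux2}]
If $\CE(M,M)\neq 0$, then $\CE(L_q,L_p)\neq 0$ for some
indecomposable direct summands $L_p$ and $L_q$ of $M$.
Then $p<q$ by (D2), and $\delta(L_p)\geq 1$ and $\delta'(L_q)\geq 1$
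by \eqref{vanish}.
We apply Lemma~\ref{formula} for this $p$.
Part (1) shows that $\xx\neq 0$, so $\langle\xx,\xx\rangle\geq 1$ by
(D1).
As $L_p$ is a direct summand of $M'$ and $L_q$ is a direct summand of
$M''$, part (2) gives
\[
\codim(M,N)\geq\langle\xx,\xx\rangle+\delta(L_p)+\delta'(L_q)\geq 3.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N\in\ov{\CO}_M$ and $\codim(M,N)\leq 2$.
Theorems~\ref{aux1} and~\ref{aux2} give $e(N,N)\leq\codim(M,N)$, so
$\ov{\CO}_M$ is regular at $N$ by Proposition~\ref{tangent}.
By (D2) there are only finitely many orbits in $\ov{\CO}_M$.
Its singular locus is therefore a finite union of orbits of
codimension at least three.
This proves the theorem for $\rep_Q(\dd)$.

The passage to $\mod_A(d)$ is a special case of \cite{Bgeo}; here is
a direct argument.
Let $\varepsilon_i\in A$ be the trivial paths, and let $E_i$ be the
projections of $k^d=\bigoplus_ik^{d_i}$ onto its summands.
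We identify $\rep_Q(\dd)$ with the subvariety of all
$\rho\in\mod_A(d)$ such that $\rho(\varepsilon_i)=E_i$ for every $i$.
Let $\CX$ be the closure of $\GL(d)\star M$, where $\star$ denotes
conjugation.

Let $\CB$ be the set of tuples $\pi=(\pi_i)$ in the $\GL(d)$-orbit of
$(E_i)$ for which $g_\pi=\sum_i\pi_iE_i$ is invertible.
It is open in an orbit, hence smooth.
Since $\pi_ig_\pi=g_\pi E_i$, the map $(\pi,L)\mapsto g_\pi\star L$
is an isomorphism from $\CB\times\rep_Q(\dd)$ onto the open set
$$
\Omega=\Bigl\{\rho\in\mod_A(d);\;
\sum\nolimits_i\rho(\varepsilon_i)E_i\text{ is invertible}\Bigr\}.
$$
Its inverse sends $\rho$ to $(\pi,g_\pi^{-1}\star\rho)$, where
$\pi=(\rho(\varepsilon_i))$.
This isomorphism takes $\CB\times\CO_M$ onto
$\Omega\cap(\GL(d)\star M)$, and so $\CB\times\ov{\CO}_M$ onto
$\Omega\cap\CX$.
Hence $\Omega\cap\CX$ is regular in codimension two.
For $\rho\in\CX$ the ranks of the idempotents $\rho(\varepsilon_i)$
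are at most $d_i$ and add up to $d$, so they equal $d_i$, and $\rho$
is conjugate to a point of $\rep_Q(\dd)\subseteq\Omega$.
Thus the $\GL(d)$-translates of the open set $\Omega\cap\CX$ cover
$\CX$, and $\CX$ is regular in codimension two.
\end{proof}

\end{document}
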